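\documentclass{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newcommand{\D}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\mbox{\quad\rule[-1.5pt]{.4em}{1.5ex}}}

\begin{document}

\title{Bound states in a straight waveguide with combined boundary conditions:
a short proof of the Dittrich--K\v{r}\'\i\v{z} theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We consider the Laplacian in a planar strip with the Dirichlet
condition on two opposite half-lines of the boundary and the Neumann
condition elsewhere. Dittrich and K\v{r}\'\i\v{z} proved that bound states
exist exactly when the overlap of the Neumann parts exceeds a positive
critical length. We give a short elementary proof, based on cutting a piece
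of the strip along its axis. It also improves their lower bound on the
critical length.}
\end{quote}

\section{Introduction}

A quantum waveguide can bind a particle because it is bent \cite{ES},
\cite{GJ}, or because the condition on its walls changes from place to
place. The second mechanism was studied by Dittrich and K\v{r}\'\i\v{z}
\cite{DK}. Their model A is the strip $\Omega=\mathbb{R}\times(0,d)$ with
the Dirichlet condition on
$$
\mathcal{D}_\delta=\bigl\{(x,0)\,|\,x<-\delta\bigr\}\cup
\bigl\{(x,d)\,|\,x>\delta\bigr\},\qquad \delta>0,
$$
and the Neumann condition on the rest of the boundary, see Fig.~1. Put
$\lambda=\delta/d$. Their main result (\cite{DK}, Theorem~3) says that there
is a number $\Lambda_0\in(0,1)$ such that the discrete spectrum is nonempty
if and only if $\lambda>\Lambda_0$. This result is used in the analysis of
the higher critical lengths in \cite{BC}. For the limiting case $\delta=0$
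see \cite{KK}, \cite{KZ}, \cite{BDK}.

In \cite{DK} the inequality $\Lambda_0<1$ is obtained by solving four coupled
Euler equations. The harder inequality $\Lambda_0>0$ needs a density lemma,
expansions in transverse modes and a long chain of estimates for their
coefficients. The simplest earlier proof of $\Lambda_0>0$ known to us is due
to Kova\v{r}\'\i k and Krej\v{c}i\v{r}\'\i k \cite{KK}. They rotate the
coordinates and arrive at a family of one-dimensional Schr\"odinger operators
with step potentials. A comparison lemma selects the worst operator of the
family, and its lowest eigenvalue is studied through a transcendental
equation.

The proof given here needs none of these steps. It rests on one observation:
on the half of a cross-section adjacent to the Dirichlet wall, the lowest
transverse energy is four times that of the whole cross-section. One
application of the Schwarz inequality shows that this surplus pays for a
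short Neumann overlap. For a long overlap, a linear interpolation between the
two transverse ground states produces a bound state.

Section~II fixes the operator and lists the standard facts we use. The
theorem is proved in full in Section~III; no result of \cite{DK} or \cite{KK}
is assumed. Section~IV compares the numerical values of the bounds. A
refinement of the upper bound, not needed for the theorem, is in the
Appendix.

\begin{figure}[ht]
\begin{center}
\begin{picture}(380,120)
\thinlines
\put(20,25){\line(1,0){340}}
\put(20,105){\line(1,0){340}}
\multiput(130,25)(0,8){10}{\line(0,1){4}}
\multiput(250,25)(0,8){10}{\line(0,1){4}}
\multiput(130,65)(8,0){15}{\line(1,0){4}}
\linethickness{3pt}
\put(20,25){\line(1,0){150}}
\put(210,105){\line(1,0){150}}
\put(186,46){$R$}
\put(186,81){$R'$}
\put(147,30){$J$}
\put(207,30){$K$}
\put(119,10){$-\frac12$}
\put(160,10){$-\delta$}
\put(247,10){$\frac12$}
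\put(207,111){$\delta$}
\put(8,22){$0$}
\put(8,102){$d$}
\end{picture}
\end{center}
\caption{The waveguide, with $\mathcal{D}_\delta$ drawn thick. The dashed
lines are the cuts used for $d=\pi/2$, $\delta=1/6$ (not to scale).}
\end{figure}

\section{The Hamiltonian}

The Hamiltonian $H_\delta$ is the self-adjoint operator in $L^2(\Omega)$
associated with the closed form $\int_\Omega|\nabla u|^2$ on
$$
Q_\delta=\bigl\{u\in H^1(\Omega)\,|\,
\mbox{the trace of $u$ vanishes on }\mathcal{D}_\delta\bigr\}.
$$
No description of its operator domain will be needed. A dilation of the plane
preserves $\lambda$ and multiplies the spectrum by a positive constant, so
from now on we take
$$
d=\frac{\pi}{2},\qquad \lambda=\frac{2\delta}{\pi}.
$$
For $\omega\subset\Omega$ we write
$$
q_\omega[u]=\int_\omega\bigl(|u_x|^2+|u_y|^2-|u|^2\bigr)\D x\D y,
\qquad q=q_\Omega .
$$

The restriction of $u\in H^1(\Omega)$ to almost every horizontal or vertical
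line is an $H^1$ function of one variable, and on vertical lines its end
values are given by the trace of $u$. We shall apply to such restrictions the
classical inequality
\begin{equation}\label{DN}
\int_0^h|g'|^2\D y\ \geq\ \Bigl(\frac{\pi}{2h}\Bigr)^2\int_0^h|g|^2\D y ,
\end{equation}
valid for $g\in H^1(0,h)$ vanishing at one end point. The constant is the
lowest Dirichlet--Neumann eigenvalue of the interval. It equals $1$ for $h=d$
and $4$ for $h=d/2$. Every cross-section with $|x|>\delta$ has one end on
$\mathcal{D}_\delta$, hence
\begin{equation}\label{tails}
q_{\{|x|>b\}}[u]\geq0\qquad\mbox{for all }u\in Q_\delta,\ b\geq\delta .
\end{equation}

\section{Bound states}

\subsection{Essential spectrum}

We begin with the usual reduction to the sign of $q$. The Neumann Laplacian
in the rectangle $C=(-\delta,\delta)\times(0,d)$ has the eigenvalues
$(m\pi/2\delta)^2+4n^2$, $m,n=0,1,\ldots$, and finitely many of them lie
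below $1$. If $u\in Q_\delta$ is orthogonal in $L^2(C)$ to the corresponding
eigenfunctions, then $q[u]\geq q_C[u]\geq0$ by (\ref{tails}). By the minimax
principle (\cite{RS}, Section~XIII.1), the spectrum of $H_\delta$ below $1$
is therefore discrete.

Next take $k\in\mathbb{R}$, a nonzero $\varphi\in C_0^\infty(1,2)$, and put
$u_n=n^{-1/2}\varphi(x/n)\,e^{ikx}\cos y$ for $n>\delta$. These smooth
functions satisfy the boundary conditions, so by Green's formula they lie in
the domain of $H_\delta$ and $H_\delta u_n=-\triangle u_n$. Their norms do
not depend on $n$, while $\|(H_\delta-1-k^2)u_n\|=O(1/n)$. Thus
$\sigma_{ess}(H_\delta)=[1,\infty)$, and the discrete spectrum is nonempty
exactly when $\delta$ belongs to the set
$$
S=\bigl\{\delta>0\,|\,q[u]<0\mbox{ for some }u\in Q_\delta\bigr\}.
$$

\subsection{Existence and absence of bound states}

\begin{thm}
There is a number $\Lambda_0\in(0,1)$ such that $H_\delta$ has no discrete
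spectrum for $\lambda\leq\Lambda_0$ and has at least one isolated eigenvalue
for every $\lambda>\Lambda_0$. Moreover,
$$
\frac{1}{3\pi}\leq\Lambda_0<\frac{4}{3\pi}.
$$
\end{thm}

\noindent{\em Proof.}
Suppose that $u\in Q_\delta$ and $q[u]<0$. For $\varrho>0$ the stretched
function $u_\varrho(x,y)=u(x/\varrho,y)$ belongs to $Q_{\varrho\delta}$, and
$$
\varrho^{-1}q[u_\varrho]=q[u]+(\varrho^{-2}-1)\,\|u_x\|^2_{L^2(\Omega)} .
$$
This is negative for all $\varrho\geq1$, and also for $\varrho<1$ close to
$1$. So $S$ is either empty or an open half-line $(\delta_0,\infty)$. The
theorem follows, with $\Lambda_0=2\delta_0/\pi$, once we check that
\begin{itemize}
\item[(i)] $\frac23\in S$,
\item[(ii)] $\frac16\notin S$.
\end{itemize}

(i) Let $\eps>0$ and $t=(x+\delta)/(2\delta)$. Define $u\in Q_\delta$ by
\begin{equation}\label{trial}
u(x,y)=\left\{\begin{array}{lcl}
e^{\eps(x+\delta)}\sin y & {\rm for} & x\leq-\delta,\\[2pt]
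(1-t)\sin y+t\cos y & {\rm for} & |x|\leq\delta,\\[2pt]
e^{-\eps(x-\delta)}\cos y & {\rm for} & x\geq\delta .
\end{array}\right.
\end{equation}
Each tail contributes $\pi\eps/8$ to $q[u]$. For $|x|<\delta$ we have
$$
u_x^2=\frac{1-\sin2y}{4\delta^2},\qquad
u_y^2-u^2=(1-2t)\cos2y-2t(1-t)\sin2y .
$$
The integrals of $\cos2y$ and $\sin2y$ over $(0,\pi/2)$ are $0$ and $1$, so
\begin{equation}\label{value}
q[u]=\frac{\pi\eps}{4}+\frac{\pi-2}{4\delta}-\frac{2\delta}{3}.
\end{equation}
For $\delta=\frac23$ the last two terms add up to $(27\pi-86)/72<0$. Hence
$q[u]<0$ for small $\eps$.

(ii) Let $\delta=\frac16$ and $u\in Q_\delta$. We cut $\Omega$ as in Fig.~1
into the part $|x|>\frac12$ and the rectangles
$$
R=\bigl(-\tfrac12,\tfrac12\bigr)\times\bigl(0,\tfrac d2\bigr),\qquad
R'=\bigl(-\tfrac12,\tfrac12\bigr)\times\bigl(\tfrac d2,d\bigr).
$$
The first part contributes a nonnegative amount to $q[u]$ by (\ref{tails}).
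The symmetry $(x,y)\mapsto(-x,d-y)$ preserves $Q_\delta$ and exchanges the
rectangles. It is thus enough to prove $q_R[u]\geq0$.

The base of $R$ consists of the Dirichlet part $J=(-\frac12,-\frac16)$, of
length $\frac13$, and the Neumann part $K=(-\frac16,\frac12)$, of length
$\frac23$. Let $f\in H^1(-\frac12,\frac12)$, $s\in J$ and $x\in K$. From
$f(x)=f(s)+\int_s^xf'$, the inequality $|a+b|^2\leq\frac32|a|^2+3|b|^2$ and
the Schwarz inequality we get
\begin{equation}\label{point}
|f(x)|^2\leq\frac32\,|f(s)|^2+3(x-s)\int_{-1/2}^{1/2}|f'|^2 .
\end{equation}
Take the mean value over $(s,x)\in J\times K$. The mean of $x-s$ is
$\frac12$, the distance between the midpoints of $J$ and $K$. Therefore
$$
\frac32\int_K|f|^2\leq\frac92\int_J|f|^2+\frac32\int_{-1/2}^{1/2}|f'|^2 .
$$
Dividing by $\frac32$ and adding $\int_J|f|^2$ to both sides gives
\begin{equation}\label{line}
\int_{-1/2}^{1/2}|f|^2\leq\int_{-1/2}^{1/2}|f'|^2+4\int_J|f|^2 .
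\end{equation}
We apply this to $f=u(\cdot,y)$ and integrate over $0<y<d/2$. Since
$u(x,0)=0$ for almost every $x\in J$, inequality (\ref{DN}) with $h=d/2$
bounds the last term:
$$
\int_R|u|^2\ \leq\ \int_R|u_x|^2+4\int_J\int_0^{d/2}|u|^2\D y\D x
\ \leq\ \int_R|u_x|^2+\int_R|u_y|^2 .
$$
This is $q_R[u]\geq0$, and the proof is complete. \qed

\begin{rem}
Several ingredients come from earlier work. The stretching is the device of
Appendix~A of \cite{DK}, applied here to a single function. Slowly decaying
tails go back to \cite{GJ}, and (\ref{trial}) is a stripped-down form of the
ansatz of \cite{DK}. The plan of gaining energy along one family of lines and
spreading the gain along the perpendicular family is that of \cite{KK}.
Inequalities of the type (\ref{line}) are standard and were used for twisted
tubes in \cite{EKK}. What is new, as far as we know, is the cut along the
axis. It takes the gain from one Dirichlet wall at a time and gives every
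horizontal line the same problem, up to reflection.
\end{rem}

\begin{rem}
For $\delta=0$, the mean of (\ref{point}) over $s\in J=(-\frac12,0)$ and
$x\in K=(0,\frac12)$ gives
$\frac43\int|f|^2\leq\int|f'|^2+\frac{10}{3}\int_J|f|^2$. The same argument
then yields $q[u]\geq\frac13\int_{R\cup R'}|u|^2$ on $Q_0$, a local Hardy
inequality of the kind first proved in \cite{KK}.
\end{rem}

\section{Numerical values}

The mode-matching computation reported in \cite{DK} indicates
$\Lambda_0\approx0.26$. The lower bounds proved in \cite{DK} and \cite{KK}
are approximately $0.08$ and $0.03$ (the latter is stated there as $0.061$
half-widths). Theorem~1 gives $1/(3\pi)=0.1061\ldots$, which is better than
both.

Our upper bound $4/(3\pi)=0.4244\ldots$ is weaker than the value $0.34$ found
in \cite{DK} by solving a transcendental equation numerically. That value is
not part of the theorem, but it can be recovered by adding three explicit
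terms to (\ref{trial}), as the Appendix shows. Altogether
$$
0.106<\Lambda_0<0.34 .
$$

\section*{Appendix: A better trial function}

Let $0<\lambda<1$, so that $2\delta=\pi\lambda$, and let $u$ and $t$ be as in
(\ref{trial}). For $n=1,2,3$ put $k_n=\sqrt{n^2/\lambda^2-1}$, and let $g_n$
solve $g_n''=k_n^2g_n$ with $g_n(0)=1$, $g_n(d)=(-1)^{n+1}$. Then
$$
\int_0^d\bigl((g_n')^2+k_n^2g_n^2\bigr)\D y=\bigl[g_ng_n'\bigr]_0^d=2m_n,
\qquad
m_n=\left\{\begin{array}{ll}
k_n\tanh(\pi k_n/4), & n\mbox{ odd},\\[2pt]
k_n\coth(\pi k_n/4), & n\mbox{ even}.
\end{array}\right.
$$
Define $v_n\in Q_\delta$ by $v_n=g_n(y)\sin n\pi t$ for $|x|\leq\delta$ and
$v_n=0$ elsewhere. These functions are mutually orthogonal with respect to
the bilinear form $q(\cdot,\cdot)$ of $q$, and $q[v_n]=\pi\lambda m_n$.

For $|x|<\delta$ the derivative $u_x$ does not depend on $x$, so the
$x$-derivatives contribute nothing to $q(u,v_n)$. There we also have
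$u_{yy}=-u$, $u_y(x,0)=1-t$ and $u_y(x,d)=-t$. Integration by parts in $y$
gives
$$
q(u,v_n)=-\pi\lambda\int_0^1\bigl(1-t+(-1)^{n+1}t\bigr)\sin n\pi t\D t
=-\frac{2\lambda}{n}.
$$
Together with (\ref{value}) this yields
$$
q\Bigl[u+\sum_{n=1}^3\frac{2v_n}{\pi nm_n}\Bigr]
=\frac{\pi\eps}{4}
+\Bigl(\frac{\pi-2}{2\pi\lambda}-\frac{\pi\lambda}{3}\Bigr)
-\frac{4\lambda}{\pi}\sum_{n=1}^3\frac{1}{n^2m_n}.
$$
For $\lambda=0.34$ the expression in parentheses is less than $0.179$. Also
$m_1<2.7$, $m_2<5.8$ and $m_3<9$, so the subtracted term exceeds
$0.43\cdot0.425>0.182$. The total is negative for small $\eps$, and therefore
$\Lambda_0<0.34$.

\begin{thebibliography}{9}

\bibitem{ES} P.~Exner and P.~\v{S}eba, Bound states in curved quantum
waveguides, {\em J. Math. Phys.} {\bf 30} (1989), 2574--2580.

\bibitem{GJ} J.~Goldstone and R.~L.~Jaffe, Bound states in twisting tubes,
{\em Phys. Rev. B} {\bf 45} (1992), 14100--14107.

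\bibitem{DK} J.~Dittrich and J.~K\v{r}\'\i\v{z}, Bound states in straight
quantum waveguides with combined boundary conditions, {\em J. Math. Phys.}
{\bf 43} (2002), 3892--3915; arXiv:math-ph/0112018.

\bibitem{BC} D.~Borisov and G.~Cardone, Planar waveguide with ``twisted''
boundary conditions: discrete spectrum, {\em J. Math. Phys.} {\bf 52} (2011),
123513; arXiv:1110.3452.

\bibitem{KK} H.~Kova\v{r}\'\i k and D.~Krej\v{c}i\v{r}\'\i k, A Hardy
inequality in a twisted Dirichlet--Neumann waveguide, {\em Math. Nachr.}
{\bf 281} (2008), 1159--1168; arXiv:math-ph/0603076.

\bibitem{KZ} D.~Krej\v{c}i\v{r}\'\i k and E.~Zuazua, The asymptotic behaviour
of the heat equation in a twisted Dirichlet--Neumann waveguide,
{\em J. Differential Equations} {\bf 250} (2011), 2334--2346;
arXiv:1006.2619.

\bibitem{BDK} Ph.~Briet, J.~Dittrich and D.~Krej\v{c}i\v{r}\'\i k, Absolute
continuity of the spectrum in a twisted Dirichlet--Neumann waveguide,
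{\em J. Math. Phys.} {\bf 61} (2020), 013506; arXiv:1906.05617.

\bibitem{RS} M.~Reed and B.~Simon, {\em Methods of Modern Mathematical
Physics IV: Analysis of Operators}, Academic Press, New York, 1978.

\bibitem{EKK} T.~Ekholm, H.~Kova\v{r}\'\i k and D.~Krej\v{c}i\v{r}\'\i k,
A Hardy inequality in twisted waveguides, {\em Arch. Ration. Mech. Anal.}
{\bf 188} (2008), 245--264; arXiv:math-ph/0512050.

\end{thebibliography}

\end{document}
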